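\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[algo2e,algoruled,vlined]{algorithm2e}

\newtheorem{thml}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ctO}{\widetilde{\mathcal{O}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pr}{pr}

\title[Long steps to the center]{Long steps to the center: near-linear algorithms from $G^p$-unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The weighted center problem asks for a vertex of a graph $G$ whose largest weighted distance to the other vertices is minimum. Ducoffe (2023) and Chalopin, Chepoi, Dragan, Ducoffe, and Vax\`es (2025) solved it by randomized local search, in $\ctO(\sqrt n m)$ time for Helly, bipartite Helly, and (weakly) bridged graphs and in $\ctO(m^{3/2})$ time for graphs with convex balls. We solve it in deterministic $\cO(m\log n)$ time in all these classes. For cube-free median graphs this gives $\cO(n\log n)$ instead of $\cO(n\log^2 n)$.

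We then consider arbitrary graphs whose radius functions are $G^p$-unimodal, for a fixed $p$. Already for $p=2$, the Hitting Set Conjecture excludes exact algorithms that are truly subquadratic. We show that a vertex at constant distance from the center can nevertheless be found in expected time $\ctO(m)$. After this amount of work, $\cO(\log n)$ steps of local search suffice to find a central vertex, in place of $\ctO(\sqrt n)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Avant-propos.}
Let $G$ be a graph with $n$ vertices and $m$ edges, and let $\pi$ assign nonnegative weights to its vertices. A \emph{central vertex} is a minimizer of the \emph{radius function} $r_\pi(v)=\max_x\pi(x)d(v,x)$. Under the Hitting Set Conjecture, no truly subquadratic algorithm finds one in all sparse graphs \cite{AVW}. In many classes from metric graph theory, however, $r_\pi$ is \emph{$G^p$-unimodal}: a vertex that cannot be improved within distance $p$ is central. This suggests local search, whose cost is the number of steps times the cost of a step. Previous work made the steps cheap but needed about $\sqrt n$ of them. In this paper we show that logarithmically many are enough.

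\subsection{Related work.}
In trees, the weighted problem was solved in $\cO(n\log n)$ time by Kariv and Hakimi \cite{KaHa} and in $\cO(n)$ time by Megiddo \cite{Me}. Dragan \cite{Dr} proved that the radius functions of Helly graphs are $G$-unimodal. Ducoffe \cite{DuHelly} combined this with random sampling to obtain an $\ctO(\sqrt n m)$-time algorithm. For unit weights, Helly graphs admit deterministic algorithms with running times $\cO(\sqrt n m)$ and $\cO(\delta m)$, where $\delta$ is the hyperbolicity \cite{DDG}.

Our starting point is the paper \cite{CCDDV} of Chalopin, Chepoi, Dragan, Ducoffe, and Vax\`es, which introduced the $G^p$-unimodality of radius functions. Its Theorems~4 and~5 give the following bounds:
\begin{itemize}
\item randomized $\ctO(\sqrt n m)$ for bridged, weakly bridged, and bipartite Helly graphs, and deterministic $\cO(\sqrt n m)$ and $\cO(\delta m)$ for these graphs with 0-1-weights;
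\item randomized $\ctO(m^{3/2})$ for graphs with convex balls;
\item deterministic $\cO(n\log^2 n)$ for cube-free median graphs.
\end{itemize}
Its Theorem~3 shows that a single step of local search can be hard. Under the Hitting Set Conjecture, no truly subquadratic algorithm recognizes local minima in $G^2$, even in sparse graphs whose radius functions are all $G^2$-unimodal.

More recently, Ducoffe obtained a dichotomy for the unweighted problem in terms of hyperbolicity \cite{DuICALP}. He also gave exact and approximate algorithms for the weighted problem in hyperbolic graphs \cite{DuESA}. They run in $\cO(m)$ time on chordal and distance-hereditary graphs and in $\cO(m\log n)$ time on dually chordal and chordal bipartite graphs. The classes listed above have unbounded hyperbolicity, and we know of no improvement of the listed bounds for any of them.

\subsection{Our results.}
Let $\Delta$ denote the diameter of $G$.

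\begin{thml}\label{A} (Theorems~\ref{thm:cb}, \ref{thm:helly}, \ref{thm:01})
Let $G$ be a graph with convex balls (for instance, a bridged or weakly bridged graph), a Helly graph, or a bipartite Helly graph. For arbitrary weights, a central vertex can be computed in deterministic time $\cO(m\log(\Delta+1))$, and hence in time $\cO(m\log n)$. For 0-1-weights, it can be computed in deterministic time $\cO(m\log(\delta+2))$, where $\delta$ is the hyperbolicity of $G$.
\end{thml}

Cube-free median graphs are bipartite Helly and have at most $2n$ edges (see \cite{CCDDV}), so for them the bound is $\cO(n\log n)$. Thus Theorem~\ref{A} improves every bound in the list above. It also extends the two $\cO(m\log n)$ bounds of \cite{DuESA}, since dually chordal graphs are Helly and chordal bipartite graphs are bipartite Helly.

Our second result assumes nothing but unimodality. An \emph{improvement step} receives weights $\pi$ and a vertex $v$. It either returns a vertex $u$ with $r_\pi(u)<r_\pi(v)$ or correctly asserts that $v$ is a local minimum of $r_\pi$ in $G^p$.

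\begin{thml}\label{B} (Theorem~\ref{thm:general})
Suppose that all radius functions of $G$ are $G^p$-unimodal. Given $p$ and arbitrary weights, a Las Vegas algorithm finds in expected time $m(p\log n)^{\cO(1)}$ a vertex at distance $\cO(p^5)$ from a central vertex. With the same expected time and an expected number $\cO(p^4\log n)$ of improvement steps for auxiliary weights, it finds a central vertex.
\end{thml}

Conversely, computing a central vertex implements an improvement step. So, for fixed $p$ and any class of such graphs, the weighted center problem and the improvement step have the same randomized complexity up to polylogarithmic factors. By \cite[Theorem~3]{CCDDV}, the distance in the first assertion cannot be reduced to $0$ unless the Hitting Set Conjecture fails for randomized algorithms.

\subsection{The structure of the paper.}
Section~\ref{s:prelim} fixes the notation and Section~\ref{s:overview} outlines the methods. Theorem~\ref{A} is proved in Sections~\ref{s:cb}--\ref{s:hyp} and Theorem~\ref{B} in Section~\ref{s:general}. Section~\ref{s:persp} lists what remains open.

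\section{Preliminaries}\label{s:prelim}

\subsection{Graphs.}
Graphs $G=(V,E)$ are finite, simple, and connected. We write $u\sim v$ for adjacency, $d$ for the distance, and $I(u,v)$ for the set of vertices on shortest $(u,v)$-paths. The ball and the sphere of radius $r$ around $v$ are $B_r(v)$ and $N_r(v)$, and $N(v)=N_1(v)$. For $K\subseteq V$, let $B_1(K)=\{x: d(x,K)\le1\}$, $N(K)=B_1(K)\setminus K$, and $\pr_x(K)=\{w\in K: d(x,w)=d(x,K)\}$. For $0\le i\le k=d(v,x)$, the $i$th \emph{slice} from $v$ to $x$ is
\[
S_i(v,x)=B_i(v)\cap B_{k-i}(x)=S_{k-i}(x,v).
\]
If $k\ge2$, an \emph{outergate} of $x$ with respect to $v$ is a vertex of $S_2(v,x)$ adjacent to all of $S_1(v,x)$.

A \emph{CB-graph} is a graph whose balls are convex, i.e., $I(u,v)\subseteq B$ whenever $u,v$ lie in a ball $B$. Bridged and weakly bridged graphs are CB-graphs. A graph is \emph{Helly} if every family of pairwise intersecting balls has a common vertex. A bipartite graph is \emph{bipartite Helly} if the same holds for \emph{half-balls}, the intersections of balls with a color class.

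\subsection{Radius functions and ball systems.}
A \emph{profile} is a map $\pi:V\to\mathbb R_{\ge0}$. We assume $|\supp(\pi)|\ge2$, the other cases being trivial. In expressions involving $\pi(x)$, the vertex $x$ ranges over $\supp(\pi)$. Let $\rad=\min r_\pi>0$ and let $C$ be the set of central vertices. Arithmetic operations on weights, including rounding, have unit cost.

A \emph{ball system} is a map $\rho:V\to\mathbb Z_{\ge0}\cup\{\infty\}$, identified with the family of balls $B_{\rho(x)}(x)$. A \emph{solution} is a vertex lying in all these balls, and $\rho$ is \emph{feasible} if it has a solution. The \emph{excess} of a vertex $v$ is
\[
e_\rho(v)=\max\bigl\{0,\ \max_x\,(d(v,x)-\rho(x))\bigr\}.
\]
For $t\ge0$, put $\rho_t(x)=\lfloor t/\pi(x)\rfloor$ on $\supp(\pi)$ and $\rho_t(x)=\infty$ elsewhere. The solutions of $\rho_t$ are the vertices $v$ with $r_\pi(v)\le t$. We write $\rho^*=\rho_{\rad}$ and $e^*=e_{\rho^*}$. The algorithms do not know $\rho^*$.

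\subsection{$G^p$-unimodality.}
The function $r_\pi$ is \emph{$G^p$-unimodal} if every vertex $v$ that minimizes it on $B_p(v)$ is central. This holds for all profiles with $p=1$ in Helly graphs \cite{Dr}, and with $p=2$ in CB-graphs and bipartite Helly graphs \cite[Theorem~1]{CCDDV}. The case $j=1$ of the next lemma is essentially the criterion behind the recognition algorithm of \cite[Theorem~9.1]{CCDDV}.

\begin{lemma}\label{lem:step}
Suppose that all radius functions of $G$ are $G^p$-unimodal.
\begin{enumerate}[(1)]
\item For all $u,v\in V$ and every integer $j\ge0$, there is $z\in B_{pj}(u)$ such that $d(z,w)\le\max\{d(u,w)-j,\,d(v,w)\}$ for all $w\in V$.
\item If $\rho$ is feasible, then every vertex $u$ is at distance at most $p\,e_\rho(u)$ from a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1$, let $\rho(w)=\max\{d(u,w)-1,d(v,w)\}$ and $\pi(w)=1/(\rho(w)+1)$. We need $z\in B_p(u)$ with $r_\pi(z)<1$. We have $r_\pi(v)<1$ and $r_\pi(u)\le1$. So either $z=u$ works, or $u$ is not central and unimodality provides $z$. Iterating gives (1). For (2), apply (1) with a solution $v$ and $j=e_\rho(u)$.
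\end{proof}

We call the vertex $z$ of (1) a \emph{$j$-step from $u$ towards $v$}.

\section{Technical overview}\label{s:overview}

By Lemma~\ref{lem:step}(2), a vertex far from $C$ is also far from one of the balls of $\rho^*$. Our deterministic algorithms use this to make, in linear time, a move whose length is proportional to the current error bound. The value of $r_\pi$ need not decrease along these moves.

\subsection{The case of CB-graphs.}
We move towards one badly violated ball, in the spirit of the relaxation method for linear inequalities \cite{Ag,MoSc}. If the move follows outergates, it brings us closer to every vertex of that ball, and so to $C$. This leads to within distance $2$ of $C$. The final search of a ball of radius $2$, which takes $\cO(m^{3/2})$ time in \cite{CCDDV}, is done here in $\cO(m)$ time. The reason is that two edges which fail the triangle condition with respect to each other cannot be at distance $3$.

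\subsection{The case of Helly and bipartite Helly graphs.}
Here we approach all badly violated balls at once, by intersecting slices. We adapt the technique of \cite{DDG,DuAbs} and \cite[Lemma~6.5]{CCDDV}, which keeps intersections of balls pairwise disjoint and spends $\cO(m)$ time per unit of radius. Confined to the layers of one BFS, it spends $\cO(m)$ time in total. The unknown radius is handled by a variant of Newton's method for fractional optimization (see \cite{Ra}).

\subsection{The general case.}
Sampling and cutting, in the tradition of Clarkson's algorithm \cite{Cl} and of Ducoffe's algorithm for $k$-Helly graphs \cite{DuHelly}, produce a small multiset that lies mostly inside each ball. We repeatedly replace it by one of smaller diameter. The model for this is the iteration of Chebyshev centers in spaces with normal structure \cite{Ki}.

\section{The center problem in CB-graphs}\label{s:cb}

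\subsection{CB-graphs.}
Throughout this section, $G$ is a CB-graph. We use the following facts. Items (2) and (3) are from \cite{CCG}. Item (4) is \cite[Lemma~11.4]{CCDDV}, and (5) and (6) are \cite[Lemmas~5.6, 11.7, 11.9 and Propositions~11.10, 11.11]{CCDDV}. Item (1) is immediate from convexity.

\begin{enumerate}[(CB1)]
\item Every slice $S_1(v,x)$ is a clique. In particular, $G$ has no induced $C_4$.
\item If $d(v,x)\ge2$, then $x$ has an outergate with respect to $v$.
\item If $w\sim w'$ and $d(w,y)=d(w',y)$, then $S_1(w,y)$ meets $S_1(w',y)$ or $S_2(w,y)$ meets $S_2(w',y)$.
\item If $d(c,x)<d(v,x)$ and $d(v,c)\ge3$, then $S_1(v,x)$ meets $S_1(v,c)$.
\item For a clique $K$, in $\cO(m)$ total time one can evaluate $r_\pi$ on all of $K$ and, for each $x\notin K$, either assert that $\pr_x(K)=K$ or find $x^*$ with $\pr_x(K)=N(x^*)\cap K$.
\item For a vertex $v$, a minimizer of $r_\pi$ on $B_1(v)$ can be found in $\cO(m)$ time.
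\end{enumerate}
To \emph{scan} $v$ means to apply (CB6) to it.

\subsection{Long steps.}

\begin{lemma}\label{lem:fejer}
Let $k=d(v,x)\ge2$ and let $g$ be an outergate of $x$ with respect to $v$. Then $d(g,c)<d(v,c)$ for every $c\in B_{k-2}(x)$.
\end{lemma}

\begin{proof}
There is a vertex $w\in S_1(v,x)\cap S_1(v,c)$. This follows from (CB4) if $d(v,c)\ge3$, and otherwise from $c\in S_2(v,x)$. The convex set $B_{k-2}(x)$ contains $g$ and $c$ but not $w$, so $w\notin I(g,c)$. Since $g\sim w$, we get $d(g,c)\le d(w,c)=d(v,c)-1$.
\end{proof}

For an integer $j\ge1$, the procedure $\mathsf{Move}(v,j)$ chooses $x$ maximizing $\pi(x)(d(v,x)-2j+1)$. If $d(v,x)<2j$, it returns $v$. Otherwise it replaces the current vertex $j$ times by an outergate of $x$ with respect to that vertex, and returns the result.

\begin{lemma}\label{lem:move}
The vertex $v'=\mathsf{Move}(v,j)$ is computed in $\cO(m)$ time. If $e^*(v)\ge2j$, then $d(v',C)\le d(v,C)-j$. Otherwise $d(v,C)\le4j-2$ and $d(v',C)\le6j-2$.
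\end{lemma}

\begin{proof}
Run a BFS from $v$ and then one from $x$. An outergate with respect to the current vertex $u$ is found by reading the adjacency lists of $u$ and of $S_1(u,x)$ and counting neighbors in $S_1(u,x)$. Different steps read lists from different layers of the second BFS, so the total time is $\cO(m)$.

For any $y$, the inequality $d(v,y)\ge\rho^*(y)+2j$ is equivalent to $\pi(y)(d(v,y)-2j+1)>\rad$. So if $e^*(v)\ge2j$, the chosen vertex $x$ satisfies it. Then Lemma~\ref{lem:fejer} applies to every $c\in C$ at each of the $j$ steps. If $e^*(v)\le2j-1$, use Lemma~\ref{lem:step}(2) with $p=2$ and $d(v,v')\le2j$.
\end{proof}

\subsection{Pentagonal edges.}
Call an edge $ww'$ \emph{pentagonal for $y$} if $d(w,y)=d(w',y)$ and $S_1(w,y)\cap S_1(w',y)=\varnothing$. This forces $d(w,y)\ge2$.

Whenever $d(w,y)\ge2$, let $U(w,y)$ be the set of vertices of $S_2(w,y)$ adjacent to all other vertices of $S_2(w,y)$. It is a clique, computable in $\cO(m)$ time. It contains every outergate $g$ of $y$ with respect to $w$. Indeed, each $z\in S_2(w,y)$ has a neighbor $a\in S_1(w,y)$, and $g,z$ lie in the clique $S_1(a,y)$. Consequently,
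\begin{equation}\label{eq:U}
S_1(w,y)\cup S_2(w,y)\subseteq B_1(U(w,y)).
\end{equation}
The equality of slices in the next lemma is part of the condition $\mathrm{PC}^2$ of \cite{CCG}; we include a proof.

\begin{lemma}\label{lem:pent}
If $ww'$ is pentagonal for $y$, then no edge joins $S_1(w,y)$ to $S_1(w',y)$, and $S_2(w,y)=S_2(w',y)$. In particular, $U(w,y)=U(w',y)$.
\end{lemma}

\begin{proof}
No vertex of $S_1(w,y)$ is adjacent to $w'$, and no vertex of $S_1(w',y)$ is adjacent to $w$. An edge between the two sets would therefore give an induced $C_4$.

Suppose that $z\in S_2(w,y)$ is within distance $2$ of some $b\in S_1(w',y)$. Then $z\in S_2(w',y)$. Otherwise $d(w',z)=3$, and the clique $S_1(w',z)$ contains the nonadjacent vertices $w$ and $b$.

Let $g$ be an outergate of $y$ with respect to $w$. By (CB3), some vertex of $S_2(w,y)$ has a neighbor in $S_1(w',y)$. As $g\in U(w,y)$, the previous paragraph gives $g\in S_2(w',y)$. So $g$ has a neighbor $b\in S_1(w',y)$, and all of $S_2(w,y)$ is within distance $2$ of $b$. Hence $S_2(w,y)\subseteq S_2(w',y)$, and we conclude by symmetry.
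\end{proof}

\begin{lemma}\label{lem:two}
There are no edges $ww'$ and $ss'$ with $d(w,s)=3$ such that $ww'$ is pentagonal for both $s$ and $s'$, and $ss'$ is pentagonal for both $w$ and $w'$.
\end{lemma}

\begin{proof}
Suppose they exist. All four distances between $\{w,w'\}$ and $\{s,s'\}$ equal $3$. By Lemma~\ref{lem:pent} we may define
\begin{align*}
A&=S_2(s,w)=S_2(s',w), & T&=S_2(w,s)=S_2(w',s),\\
A'&=S_2(s,w')=S_2(s',w'), & T'&=S_2(w,s')=S_2(w',s').
\end{align*}
Each of these sets is also a first slice in the opposite direction, for instance $A=S_1(w,s)=S_1(w,s')$. Hence $A,A'$ are disjoint and joined by no edge, and the same holds for $T,T'$. By (CB2) there are vertices $\tau\in T$, $\tau'\in T'$, $\alpha\in A$, $\alpha'\in A'$ adjacent to all of $A$, $A'$, $T'$, $T$, respectively. Then $\tau\alpha\tau'\alpha'$ is an induced $C_4$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $ww'$ be pentagonal for $y$, let $a\in S_1(w,y)$ and $b\in S_1(w',y)$, and put $U=U(w,y)$. Then $d(a,b)=2$, and $a,b$ have a common neighbor in $B_1(U)$.
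\end{lemma}

\begin{proof}
Let $k=d(w,y)$ and $Z=S_2(w,y)=S_2(w',y)$. The vertices $a,b$ are distinct and nonadjacent. The path $aww'b$ leaves the convex set $B_{k-1}(y)$, so $d(a,b)=2$. Suppose that no common neighbor of $a,b$ lies in $B_1(U)$, and let $u$ be a common neighbor. By \eqref{eq:U} we have $u\notin Z$, and convexity then gives $d(u,y)=k-1$.

We claim that $u$ has no neighbor $z\in Z$. Such a vertex $z$ is not in $U$, so it is adjacent to the outergates $g,g'\in U$ of $y$ with respect to $w$ and $w'$. Since $u\nsim g,g'$, the $4$-cycles $uagz$ and $ubg'z$ have the chords $za$ and $zb$. Thus $z\in B_1(U)$ is a common neighbor of $a$ and $b$, a contradiction.

It follows that $au$ is pentagonal for $y$. Pick $s'\in S_2(a,y)=S_2(u,y)$ and a common neighbor $s$ of $u$ and $s'$. Then $d(s,y)=k-2$ and $s\notin Z$, so $d(s,w)=d(s,w')=3$. Also $d(s',y)=k-3$, and a common neighbor of $a$ and $s'$ lies in $Z$, so $d(s',w)=d(s',w')=3$. We check that $ww'$ and $ss'$ contradict Lemma~\ref{lem:two}.
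\begin{itemize}
\item A vertex of $S_1(w,s')\cap S_1(w',s')$ would be a common neighbor of $w,w'$ in $B_{k-1}(y)$. There is no such vertex.
\item A vertex of $S_1(w,s)\cap S_1(w',s)$ would be adjacent to $a$ and $b$ by (CB1). By convexity it would also lie in $B_{k-1}(y)$.
\item A vertex of $S_1(s,w)\cap S_1(s',w)$ would lie in $Z$. By (CB1) it would be adjacent to $u\in S_1(s,w)$, contrary to the claim. The same holds with $w'$ in place of $w$.\qedhere
\end{itemize}
\end{proof}

\subsection{Searching a ball of radius 2.}
For a clique $K$ and a vertex $y\notin K$, let
\[
L(K,y)=\{a\in N(K): d(a,y)<d(y,K)\}=\bigcup_{w\in\pr_y(K)}S_1(w,y).
\]

\begin{lemma}\label{lem:dom}
Each connected component of the subgraph induced by $L(K,y)$ is contained in $B_1(g)$, where $g$ is any of its vertices having the most neighbors in $K$.
\end{lemma}

\begin{proof}
Write $K_a=N(a)\cap K$. If $a,b\in L(K,y)$ are adjacent, then $K_a,K_b$ are comparable, as there is no induced $C_4$. Let $a\in B_1(g)\cap L(K,y)$ and let $b\in L(K,y)$ be adjacent to $a$. Then $K_a\subseteq K_g$ by the choice of $g$, and $K_a$ meets $K_b$. Hence $b$ and $g$ lie in one clique $S_1(w,y)$, and $b\in B_1(g)$. The lemma follows by connectivity.
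\end{proof}

\begin{lemma}\label{lem:probe}
Given a clique $K$, in $\cO(m)$ time one can find either
\begin{enumerate}[(1)]
\item a vertex $u$ with $r_\pi(u)\le r_\pi(c)$ for all $c\in B_1(K)$, or
\item vertices $u\in K$ and $y\notin K$ such that every $c\in B_1(K)$ with $r_\pi(c)<r_\pi(u)$ lies in $L(K,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use (CB5) to find a minimizer $u$ of $r_\pi$ on $K$, and let $t=r_\pi(u)$. If some $y$ satisfies $\pi(y)d(y,K)\ge t$, then (2) holds. Otherwise let $A=\{x:\pi(x)(d(x,K)+1)\ge t\}$. For each $w\in K$, a vertex $x$ attaining $r_\pi(w)$ satisfies $x\in A$ and $w\notin\pr_x(K)$. Using (CB5), choose $x_0\in A$ with $|\pr_{x_0}(K)|$ minimum, and choose $w_0\in\pr_{x_0}(K)$. We show that every $c\in B_1(K)$ with $r_\pi(c)<t$ is adjacent to $w_0$. Then the better of $u$ and the result of scanning $w_0$ satisfies (1).

We have $c\notin K$, so $K_c=N(c)\cap K$ is nonempty. For $x\in A$ we have $d(c,x)\le d(x,K)$. If there is $w\in K_c\setminus\pr_x(K)$, then the clique $S_1(w,x)$ contains both $c$ and $\pr_x(K)$, whence $\pr_x(K)\subsetneq K_c$. This situation occurs for some $x\in A$. Therefore $|\pr_{x_0}(K)|<|K_c|$, and it also occurs for $x_0$. Thus $w_0\in K_c$.
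\end{proof}

\begin{lemma}\label{lem:clique}
Given a clique $K$, in $\cO(m)$ time one can find a vertex $u$ with $r_\pi(u)\le r_\pi(c)$ for all $c\in B_1(K)$.
\end{lemma}

\begin{proof}
We return the best of the vertices produced below. Suppose that some $c\in B_1(K)$ is strictly better than all of them.

Apply Lemma~\ref{lem:probe} to $K$. We may assume outcome (2), so $c\in L:=L(K,y)$. If $L$ is connected, scan the vertex given by Lemma~\ref{lem:dom}; this contradicts the choice of $c$.

Otherwise, each clique $S_1(w,y)$ with $w\in\pr_y(K)$ lies in one component of $L$. If $S_1(w,y)$ and $S_1(w',y)$ lie in different components, then $ww'$ is pentagonal for $y$. By Lemma~\ref{lem:pent}, the clique $U=U(w,y)$ is therefore the same for all $w\in\pr_y(K)$. By \eqref{eq:U}, $L\subseteq B_1(U)$. Apply Lemma~\ref{lem:probe} to $U$. Again we may assume outcome (2), so $c\in L':=L(U,y')$ for some $y'$. Pick any $a\in L\cap L'$, stopping if there is none. Scan the two vertices given by Lemma~\ref{lem:dom} for the components of $a$ in $L$ and in $L'$.

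It remains to show that $c$ lies in one of these two components. Suppose that $a$ and $c$ are in different components of $L$. By Lemma~\ref{lem:key}, they are at distance $2$ and have a common neighbor $z\in B_1(U)$. Convexity gives $d(z,y')<d(y',U)$, so $z\in L'$. Thus $a$ and $c$ are in the same component of $L'$.
\end{proof}

\begin{proposition}\label{prop:ball2}
Given a vertex $v$, in $\cO(m)$ time one can find a vertex $u$ with $r_\pi(u)\le r_\pi(c)$ for all $c\in B_2(v)$.
\end{proposition}

\begin{proof}
Let $x$ attain $r_\pi(v)$ and let $k=d(v,x)$. Apply Lemma~\ref{lem:clique} to $S_1(v,x)$ and, if $k\ge2$, to $U(v,x)$. Return the best of the results and $v$.

Let $c\in B_2(v)$ satisfy $r_\pi(c)<r_\pi(v)$, so that $d(c,x)<k$. It suffices to show that $c$ is within distance $1$ of one of the two cliques. If $c\sim v$, then $c\in S_1(v,x)$. Otherwise let $w$ be a common neighbor of $v$ and $c$. Either $w\in S_1(v,x)$ and we are done, or $d(w,x)=k$ and $c\in S_1(w,x)$. In the latter case, if the clique $S_1(w,x)$ meets $S_1(v,x)$, then $c\in B_1(S_1(v,x))$. If it does not, then $vw$ is pentagonal for $x$, and $c\in B_1(U(w,x))=B_1(U(v,x))$.
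\end{proof}

\subsection{Computing a central vertex.}

\begin{algorithm2e}[h]
\KwIn{A CB-graph $G$, a profile $\pi$, a vertex $v$, and an integer $D\ge d(v,C)$}
\While{$D\ge5$}{$j\leftarrow\lfloor(D+2)/7\rfloor$;\quad $v\leftarrow\mathsf{Move}(v,j)$;\quad $D\leftarrow D-j$\;}
$v_0\leftarrow v$;\quad $v_1\leftarrow\mathsf{Move}(v_0,1)$;\quad $v_2\leftarrow\mathsf{Move}(v_1,1)$\;
Apply Proposition~\ref{prop:ball2} to $v_0,v_1,v_2$ and return the best result\;
\caption{Long-step descent in CB-graphs}\label{alg:cb}
\end{algorithm2e}

\begin{theorem}\label{thm:cb}
Algorithm~\ref{alg:cb} returns a central vertex in $\cO(m\log(D+2))$ time. In particular, a central vertex of a CB-graph can be computed in $\cO(m\log(\Delta+1))$ time.
\end{theorem}

\begin{proof}
Since $6j-2\le D-j$, Lemma~\ref{lem:move} shows that the loop preserves $d(v,C)\le D$. Each iteration decreases $D$ by a constant fraction, and at the end $d(v_0,C)\le4$. By Lemma~\ref{lem:move} with $j=1$, either $d(v_i,C)\le2$ or $d(v_{i+1},C)<d(v_i,C)$, for $i=0,1$. So one of $v_0,v_1,v_2$ is within distance $2$ of $C$. For the last assertion, start with any $v$ and $D=\max_{u\in V}d(v,u)$.
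\end{proof}

\section{The center problem in Helly and bipartite Helly graphs}\label{s:helly}

\subsection{Common slices.}
In this section, $G$ is Helly or bipartite Helly. We use the Helly property in the following form, where congruences are modulo $2$.
\begin{enumerate}[(H)]
\item Let $x_i$ be vertices and $r_i\ge0$ integers with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$. In the bipartite case, assume also that $d(x_i,x_j)\equiv r_i+r_j$. Then some vertex $z$ satisfies $d(z,x_i)\le r_i$ for all $i$, and in the bipartite case also $d(z,x_i)\equiv r_i$.
\end{enumerate}
Indeed, in the bipartite case the condition $d(z,x_i)\equiv r_i$ defines the same color class for all $i$. A walk of length $r_i+r_j$ from $x_i$ to $x_j$ shows that the corresponding half-balls intersect.

For a nonempty set $X$ of vertices at distance at least $i$ from $v$, let $S_i(v,X)=\bigcap_{x\in X}S_i(v,x)$.

\begin{lemma}\label{lem:slices}
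We have $S_i(v,X)\ne\varnothing$ if and only if $d(x,x')\le d(v,x)+d(v,x')-2i$ for all $x,x'\in X$. If this holds and $i\ge1$, then $S_{i-1}(v,X)=N(S_i(v,X))\cap N_{i-1}(v)$.
\end{lemma}

\begin{proof}
The first assertion follows from (H), applied to $B_i(v)$ and the balls $B_{d(v,x)-i}(x)$ with $x\in X$. In the second, the inclusion $\supseteq$ is clear. For $z\in S_{i-1}(v,X)$, add $B_1(z)$ to this family. Then (H) gives a neighbor of $z$ in $S_i(v,X)$.
\end{proof}

\begin{proposition}\label{prop:sweep}
Given $v$, $j\ge1$, and a nonempty set $A\subseteq V\setminus B_{j-1}(v)$, in $\cO(m)$ time one can find either a vertex of $S_j(v,A)$ or a pair $x,x'\in A$ with $d(x,x')>d(v,x)+d(v,x')-2j$.
\end{proposition}

\begin{proof}
We process the layers $N_i(v)$ from the last one down to $i=j$. At layer $i$ we store a family of nonempty, pairwise disjoint sets $S_i(v,X)$, where $X$ runs over some partition of $A\setminus B_{i-1}(v)$. The partition itself need not be stored.

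To pass to layer $i-1$, replace each set by its neighborhood in $N_{i-1}(v)$, as Lemma~\ref{lem:slices} allows. Add the singletons $\{x\}$ for $x\in A\cap N_{i-1}(v)$. Since the old sets were disjoint, the total size of the new ones is at most $|N_{i-1}(v)|$ plus the number of edges between the two layers.

Now insert the new sets one at a time into a disjoint family, labeling each vertex by the member that contains it. If a new set $Z$ meets no member, it becomes a member. Otherwise choose a member $Y$ that it meets and replace $Y$ by $Y\cap Z$, which merges two parts of the partition. This takes $\cO(|Z|+|Y\setminus Z|)$ time, and each deleted element is charged to its insertion. So all layers together take $\cO(m)$ time.

If one set remains at layer $j$, it is $S_j(v,A)$. Otherwise $S_j(v,A)=\varnothing$. Take two remaining sets $Y=S_j(v,X)$ and $S_j(v,X')$. There is $x\in A$ with $d(x,Y)>d(v,x)-j$. If not, each $x\in X'$ would satisfy $S_j(v,X\cup\{x\})\ne\varnothing$, and Lemma~\ref{lem:slices} would make the two sets intersect. Find such an $x$ by a BFS from $Y$. Since $S_j(v,X\cup\{x\})=\varnothing$, Lemma~\ref{lem:slices} provides $x'\in X$ forming the required pair with $x$. A BFS from $x$ finds a suitable $x'\in A$.
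\end{proof}

\subsection{Long steps.}
The \emph{slope} of two distinct vertices $x,x'\in\supp(\pi)$ is $\sigma(x,x')=1/\pi(x)+1/\pi(x')$. The triangle inequality through a central vertex gives
\begin{equation}\label{eq:pair}
d(x,x')\le\rad\cdot\,\sigma(x,x').
\end{equation}
Algorithm~\ref{alg:helly} maintains a vertex $v$, a real number $t$, and an integer $H\ge0$ such that
\begin{equation}\label{eq:inv}
0<t\le\rad\qquad\text{and}\qquad d(v,x)-t/\pi(x)\le H\quad\text{for all }x\in\supp(\pi).
\end{equation}
We start with a vertex $v$ of maximum weight, $t=t_0:=r_\pi(v)/2$, and $H=\max_{u\in V}d(v,u)$. By \eqref{eq:pair}, $\pi(x)d(v,x)\le2\rad$ for all $x$. Hence $\rad/2\le t_0\le\rad$.

\begin{algorithm2e}[h]
\KwIn{A Helly or bipartite Helly graph $G$, a profile $\pi$, and $v,t,H$ satisfying \eqref{eq:inv}}
\While{$H\ge4$}{
$j\leftarrow\lfloor H/4\rfloor$;\quad $A\leftarrow\{x: d(v,x)-t/\pi(x)>2j\}$\;
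\uIf{$A=\varnothing$}{$H\leftarrow H-j$\;}
\uElseIf{Proposition~\ref{prop:sweep} returns $z\in S_j(v,A)$}{$v\leftarrow z$;\quad $H\leftarrow H-j$\;}
\Else{$t\leftarrow d(x,x')/\sigma(x,x')$, where $x,x'$ is the returned pair \tcp*{failure}}}
\KwRet{$v$}\;
\caption{Long-step descent in Helly and bipartite Helly graphs}\label{alg:helly}
\end{algorithm2e}

\begin{proposition}\label{prop:newton}
Algorithm~\ref{alg:helly} returns a vertex $v$ with $e^*(v)\le3$. With the initialization above it runs in $\cO(m\log(\Delta+1))$ time. For a 0-1-profile and any input satisfying \eqref{eq:inv}, it runs in $\cO(m\log(H+2))$ time.
\end{proposition}

\begin{proof}
Moving to $z$ decreases $d(v,x)$ by $j$ for every $x\in A$. For $x\notin A$, the new value of $d(v,x)-t/\pi(x)$ is at most $3j\le H-j$. At a failure,
\[
d(x,x')>d(v,x)+d(v,x')-2j>t\,\sigma(x,x')+2j.
\]
So $t$ increases by more than $2j/\sigma(x,x')$, and it stays at most $\rad$ by \eqref{eq:pair}. Thus \eqref{eq:inv} is preserved, and at the end it gives $e^*(v)\le3$. Each iteration takes $\cO(m)$ time, and $\cO(\log(H+2))$ iterations are not failures.

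To count the failures, call a pair \emph{alive} if its \emph{gap} $d(x,x')-t\,\sigma(x,x')$ is positive. Gaps only decrease, and by \eqref{eq:inv} they are at most $2H$. Consider $14$ consecutive failures, and let $\bar\sigma$ be the largest slope of a pair alive before them. They use the same $H$ and $j$, and $H\le7j$. Together they increase $t$ by more than $28j/\bar\sigma\ge4H/\bar\sigma$. Afterwards, no pair of slope at least $\bar\sigma/2$ is alive.

Every slope is at least $1/\rad$ by \eqref{eq:pair}. The slope of an alive pair is less than $\Delta/t_0\le2\Delta/\rad$. So there are $\cO(\log(\Delta+1))$ disjoint blocks of $14$ consecutive failures. For a 0-1-profile all slopes are equal, and there is at most one such block. Both bounds follow.
\end{proof}

\subsection{Computing a central vertex.}
For an integer $i\ge0$, let $f_i(u)=\max_x\pi(x)(d(u,x)-i)$. In particular, $f_0=r_\pi$.

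\begin{lemma}\label{lem:finish}
Let $G$ be bipartite Helly and let $s\in\{0,1\}$. Given a vertex $v$ at distance at most $6$ from a minimizer of $f_s$, one can find a minimizer of $f_s$ in $\cO(m)$ time.
\end{lemma}

\begin{proof}
First we show that any $f_i$ can be evaluated on all of $N(v)$ in $\cO(m)$ time. Each $x\notin B_1(v)$ has an outergate $g(x)$ with respect to $v$ \cite{BDS}, and all these outergates can be computed in $\cO(m)$ time \cite[Lemma~5.6]{CCDDV}. For $u\in N(v)$, the distance $d(u,x)$ is $d(v,x)-1$ if $u\sim g(x)$ and $d(v,x)+1$ otherwise. Put
\[
\kappa^\pm(g)=\max\{\pi(x)(d(v,x)\pm1-i): g(x)=g\}.
\]
For each $u$ we need the maximum of $\kappa^-$ over the neighbors of $u$ and the maximum of $\kappa^+$ over its non-neighbors. The first is immediate. The maxima of a function over all non-neighborhoods are computed in $\cO(m)$ total time by \cite[Lemma~2.1]{CCDDV}. Each $x\in N(v)\setminus\{u\}$ is at distance $2$ from $u$, so among these vertices it is enough to keep the two largest values of $\pi(x)(2-i)$. The terms $x=u$ and $x=v$ take constant time.

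For each $\ell\in\{5,6\}$, start from the given vertex and, for $i=\ell-1,\dots,0$, replace $v$ by a neighbor $u$ minimizing $f_{s+i}$. Return the better of the two final vertices.

For one of the two values of $\ell$, the following holds before the first step: some minimizer $c$ of $f_s$ satisfies $d(v,c)\le i+1$ and $d(v,c)\equiv i+1$. We show that each step preserves this property. Some neighbor of $v$ lies in $B_i(c)$, so $f_{s+i}(u)\le f_s(c)$. Let $\rho(x)$ be the largest integer such that $\rho(x)\equiv d(c,x)$ and $\pi(x)(\rho(x)-s)\le f_s(c)$. Both $d(c,x)$ and $d(u,x)-i$ satisfy these two conditions, so both are at most $\rho(x)$. Hence (H) applies to $B_i(u)$ and the balls $B_{\rho(x)}(x)$. It gives a minimizer $c'$ of $f_s$ with $d(u,c')\le i$ and $d(u,c')\equiv i$. For $i=0$ this says that $u$ is a minimizer.
\end{proof}

\begin{theorem}\label{thm:helly}
A central vertex of a Helly or bipartite Helly graph can be computed in $\cO(m\log(\Delta+1))$ time.
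\end{theorem}

\begin{proof}
Let $v$ be the vertex given by Proposition~\ref{prop:newton}. If $G$ is bipartite Helly, then $d(v,C)\le6$ by Lemma~\ref{lem:step}(2), and we apply Lemma~\ref{lem:finish} with $s=0$.

If $G$ is Helly, then $d(v,C)\le3$. Following \cite{BFH}, consider the bipartite graph $G'$ on $V\times\{0,1\}$ in which $(u,0)\sim(w,1)$ if and only if $d(u,w)\le1$. It has $2m+n$ edges. The distance between $(u,i)$ and $(w,j)$ is the least integer that is at least $d(u,w)$ and congruent to $i+j$. So the nonempty half-balls of $G'$ are copies of balls of $G$, and $G'$ is bipartite Helly. Give both copies of $x$ the weight $\pi(x)$. The farther copy of $x$ is at distance $d(u,x)+1$ from $(u,i)$, so in $G'$ we have $f_1(u,i)=r_\pi(u)$. The vertex $(v,0)$ is within distance $4$ of a minimizer of $f_1$, and we apply Lemma~\ref{lem:finish} to $G'$ with $s=1$.
\end{proof}

\section{0-1-profiles in $\delta$-hyperbolic graphs}\label{s:hyp}

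A graph is \emph{$\delta$-hyperbolic} if, for all vertices $a,b,x,y$,
\[
d(a,b)+d(x,y)\le\max\{d(a,x)+d(b,y),\ d(a,y)+d(b,x)\}+2\delta.
\]
For 0-1-profiles, we start the descent from the approximate center of \cite{CDEHV}.

\begin{theorem}\label{thm:01}
Let $G$ be a $\delta$-hyperbolic CB-graph, Helly graph, or bipartite Helly graph. For a 0-1-profile, a central vertex can be computed in $\cO(m\log(\delta+2))$ time, without knowing $\delta$.
\end{theorem}

\begin{proof}
Take any vertex $z$. Let $a\in\supp(\pi)$ be furthest from $z$, let $b\in\supp(\pi)$ be furthest from $a$, and let $v$ be a middle vertex of a shortest $(a,b)$-path. For $x\in\supp(\pi)$, hyperbolicity applied to $b,x,a,z$ gives $d(b,x)\le d(a,b)+2\delta$. Applied to $a,b,v,x$, it then gives $d(v,x)\le\lceil d(a,b)/2\rceil+4\delta$.

Put $t=d(a,b)/2\le\rad$ and $H=\lceil r_\pi(v)-t\rceil\le4\delta+1$. Then \eqref{eq:inv} holds, and $d(v,C)\le2H$ by Lemma~\ref{lem:step}(2). Run Algorithm~\ref{alg:cb} with $D=2H$, or run Algorithm~\ref{alg:helly} and finish as in Theorem~\ref{thm:helly}.
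\end{proof}

\section{The center problem in graphs with $G^p$-unimodal radius functions}\label{s:general}

In this section, we assume only that all radius functions of $G$ are $G^p$-unimodal. We may suppose that $1\le p\le n$. Put
\[
h=\lfloor(p+1)\ln n\rfloor+1,\qquad \eta=\frac1{6h},\qquad q=\Bigl\lceil\frac{\ln(n/\eta)}{\eta}\Bigr\rceil,\qquad \varepsilon=\frac{\eta}{q^2},\qquad a=p(p+1).
\]
Note that $1/\varepsilon=(p\log n)^{\cO(1)}$.

\subsection{Barycenters and a Helly-type property.}
The vertices constructed in this subsection appear only in the analysis.

\begin{lemma}\label{lem:bary}
For every nonempty $Q\subseteq V$ there is a vertex $b(Q)$ with the following property. For every vertex $w$ and all integers $r,j\ge0$, if $Q\subseteq B_r(w)$ and $d(w,Q)\le r-(p+1)j$, then $d(b(Q),w)\le r-j$. In particular, $b(Q)$ lies in every ball that contains $Q$.
\end{lemma}

\begin{proof}
Let $\mu(w)=\max_{u\in Q}d(u,w)$ and $\gamma(w)=\lfloor(\mu(w)-d(w,Q))/(p+1)\rfloor$. The hypotheses imply $\mu(w)\le r$ and $\gamma(w)\ge j-(r-\mu(w))$. So it suffices to achieve $d(b(Q),w)\le\mu(w)-\gamma(w)$ for all $w$.

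List the vertices as $w_1,\dots,w_n$ in nondecreasing order of $\gamma$, and let $u_i\in Q$ be closest to $w_i$. Take any $z_0\in Q$, and let $z_i$ be a $\gamma(w_i)$-step from $u_i$ towards $z_{i-1}$. We show by induction that $d(z_i,w_l)\le\mu(w_l)-\gamma(w_l)$ for all $l\le i$. For $l<i$,
\[
d(z_i,w_l)\le\max\{\mu(w_l)-\gamma(w_i),\ d(z_{i-1},w_l)\}\le\mu(w_l)-\gamma(w_l).
\]
For $l=i$, we have $d(z_i,w_i)\le d(w_i,Q)+p\gamma(w_i)\le\mu(w_i)-\gamma(w_i)$. Set $b(Q)=z_n$.
\end{proof}

\begin{proposition}\label{prop:coarse}
Let $\mathcal F$ be a family of balls in which any $h$ or fewer balls have a common vertex. Then some vertex is at distance at most $p$ from every ball of $\mathcal F$.
\end{proposition}

\begin{proof}
Let $E_h=n$ and $E_{i-1}=E_i-\lfloor E_i/(p+1)\rfloor$. We prove by downward induction on $i$ that the intersection of any $i$ or fewer balls of $\mathcal F$ contains a vertex within distance $E_i$ of every ball of $\mathcal F$. For $i=h$ this is the hypothesis.

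Let $X$ be an intersection of at most $i-1$ balls of $\mathcal F$, with $X=V$ for the empty subfamily. For each $B\in\mathcal F$, choose a vertex of $X\cap B$ within distance $E_i$ of every ball of $\mathcal F$. Let $Q$ be the set of chosen vertices. Then $b(Q)\in X$. For each $B_r(w)\in\mathcal F$ we have $Q\subseteq B_{r+E_i}(w)$ and $d(w,Q)\le r$. Lemma~\ref{lem:bary} gives $d(b(Q),w)\le r+E_{i-1}$, which completes the induction.

Finally, $E_{i-1}-p\le\frac p{p+1}(E_i-p)$. Hence $E_0-p\le ne^{-h/(p+1)}<1$.
\end{proof}

\subsection{Samples.}
A ball is \emph{heavy} for a nonempty multiset $M$ of vertices if it contains at least $(1-\varepsilon)|M|$ of its elements.

\begin{lemma}\label{lem:cut}
Given a ball system $\rho$ and a set $X\subseteq V$, a Las Vegas algorithm with expected time $\cO(m\varepsilon^{-2}\log^2n)$ does one of the following. It either asserts that $X$ contains no solution, or returns a multiset $M$ of $\cO(\varepsilon^{-1}\log n)$ vertices of $X$ for which all balls of $\rho$ are heavy.
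\end{lemma}

\begin{proof}
While $X\ne\varnothing$, draw a multiset $M$ of $k=\lceil6\varepsilon^{-1}\ln(2n)\rceil$ independent uniform vertices of $X$, and run a BFS from each. If all balls of $\rho$ are heavy, return $M$. Otherwise intersect $X$ with a ball that is not heavy. No solution is ever removed from $X$, and a round takes $\cO(km)$ time.

By Chernoff's bound, a ball that misses at most $\varepsilon|X|/2$ vertices of $X$ fails to be heavy with probability at most $e^{-\varepsilon k/6}\le1/(2n)$. So, with probability at least $1/2$, a round either stops or removes a fraction at least $\varepsilon/2$ of $X$. The expected number of rounds is $\cO(\varepsilon^{-1}\log n)$.
\end{proof}

Call $M$ an \emph{$R$-sample} for $\rho$ if all balls of $\rho$ and all balls $B_R(s)$ with $s\in M$ are heavy for $M$. Two heavy balls intersect. Hence every element of an $R$-sample has excess at most $R$.

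\begin{lemma}\label{lem:shrink}
Let $M$ be an $R$-sample for a feasible system $\rho$. Put $j=\lfloor R/(p+1)\rfloor$ and $j'=\lfloor j/(p+1)\rfloor$, and let
\[
Y=\{y\in V: M\subseteq B_{R+a}(y)\text{ and }B_{R+a-j}(y)\text{ contains at least half of }M\}.
\]
Then $\rho$ has a solution $z\in Y$ such that $Y\subseteq B_{R-j'+2a}(z)$.
\end{lemma}

\begin{proof}
Let $Q$ consist of $q$ independent uniform elements of $M$, and let $b=b(Q)$. Let $\mathcal F$ be the family of all balls that contain $b$ with probability greater than $1-1/h$. Any $h$ of them have a common vertex. We show that $\mathcal F$ contains:
\begin{enumerate}[(i)]
\item every ball that is heavy for $M$;
\item the ball $B_{R+a-j'}(y)$, for every $y\in Y$;
\item the ball $B_{R-j}(s)$, for at least half of the elements $s$ of $M$.
\end{enumerate}
A heavy ball contains $Q$, and hence $b$, with probability at least $1-q\varepsilon>1-1/h$. This proves (i). For $y\in Y$, we always have $Q\subseteq B_{R+a}(y)$. With probability at least $1-2^{-q}>1-1/h$ we also have $d(y,Q)\le R+a-j$. So Lemma~\ref{lem:bary} gives (ii).

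For (iii), note that $Q$ has diameter at most $R$ with probability at least $1-q^2\varepsilon=1-\eta$. In that event, Lemma~\ref{lem:bary} applied to each $w\in Q$ shows that $Q\subseteq B_{R-j}(b)$. Call a vertex $u$ \emph{poor} if $B_{R-j}(u)$ misses more than $\eta|M|$ elements of $M$. The probability that $Q\subseteq B_{R-j}(u)$ for some poor vertex $u$ is at most $ne^{-\eta q}\le\eta$. Therefore $b$ is poor with probability at most $2\eta$. For an independent uniform element $s$ of $M$, it follows that
\[
\Pr_{Q,s}\,[\,d(b,s)>R-j\,]\le3\eta=\frac1{2h}.
\]
Markov's inequality now gives (iii).

By Proposition~\ref{prop:coarse}, some vertex $z'$ is within distance $p$ of every ball of $\mathcal F$. By (i), $e_\rho(z')\le p$. By Lemma~\ref{lem:step}(2), there is a solution $z$ with $d(z,z')\le p^2$. So $z$ is within distance $a$ of every ball of $\mathcal F$. Item (i), applied to the balls $B_R(s)$, and item (iii) show that $z\in Y$. Item (ii) shows that $Y\subseteq B_{R-j'+2a}(z)$.
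\end{proof}

\subsection{The algorithm.}
Let $R_0=4p(p+1)^3$.

\begin{proposition}\label{prop:gap}
Given a ball system $\rho$, a Las Vegas algorithm with expected time $m(p\log n)^{\cO(1)}$ either asserts that $\rho$ is infeasible or returns a vertex of excess less than $R_0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:cut} with $X=V$ either shows infeasibility or gives an $n$-sample. Suppose that we have an $R$-sample $M$. If $R<R_0$, return any of its elements.

Otherwise compute the set $Y$ of Lemma~\ref{lem:shrink} by a BFS from each element of $M$, and put $R'=R-j'+2a$. Let $\rho'(y)=\min\{\rho(y),R'\}$ for $y\in Y$, and let $\rho'=\rho$ elsewhere. Apply Lemma~\ref{lem:cut} to $\rho'$ and $Y$. If $\rho$ is feasible, then $Y$ contains a solution of $\rho'$ by Lemma~\ref{lem:shrink}. So a negative answer proves that $\rho$ is infeasible. Otherwise the returned multiset lies in $Y$ and is an $R'$-sample for $\rho$, and we continue with it.

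Since $R\ge R_0$, we have $j'=\lfloor R/(p+1)^2\rfloor\ge4a$. Thus $R'\le R-j'/2\le R-R/(4(p+1)^2)$, and there are $\cO(p^2\log n)$ phases.
\end{proof}

\begin{theorem}\label{thm:general}
For any profile, a Las Vegas algorithm finds in expected time $m(p\log n)^{\cO(1)}$ a vertex $v$ with $d(v,C)\le pR_0$. With the same expected time and an expected number $\cO(R_0\log n)$ of improvement steps, it finds a central vertex.
\end{theorem}

\begin{proof}
Call a pair $(x,i)$ with $x\in\supp(\pi)$ and $1\le i<n$ a \emph{candidate} of value $\pi(x)i$. The radius is the value of a candidate. We maintain a number $t^-<\rad$, a number $t^+$, and a vertex $v$ whose excess for $\rho_{t^+}$ is less than $R_0$. Initially $t^-=0$, the vertex $v$ is arbitrary, and $t^+=r_\pi(v)$.

While some candidate has its value strictly between $t^-$ and $t^+$, draw such a candidate uniformly. This takes $\cO(n)$ time, because the admissible $i$ form an interval for each $x$. Apply Proposition~\ref{prop:gap} to $\rho_t$, where $t$ is the value drawn. If it asserts infeasibility, set $t^-=t$. Otherwise set $t^+=t$ and let $v$ be the returned vertex. With probability at least $1/2$, a round discards at least a quarter of the remaining candidates, whatever the answer. So the expected number of rounds is $\cO(\log n)$. At the end $t^+\le\rad$, whence $e^*(v)<R_0$. Lemma~\ref{lem:step}(2) gives the first assertion.

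For the second assertion we make each test exact. Suppose that the returned vertex $u$ has excess $e\ge1$ for $\rho_t$. Consider the profile $\pi'(x)=1/(\rho_t(x)+e)$ on $\supp(\pi)$. Then $r_{\pi'}(u)=1$, and a vertex $u'$ satisfies $r_{\pi'}(u')<1$ if and only if its excess is less than $e$. So an improvement step for $\pi'$ at $u$ either lowers the excess or shows, by unimodality, that $\rho_t$ is infeasible. After fewer than $R_0$ steps we have a solution of $\rho_t$ or know that there is none. With these tests, $v$ is always a solution of $\rho_{t^+}$. At the end $r_\pi(v)\le t^+\le\rad$.
\end{proof}

\section{Perspectives}\label{s:persp}

The bound of Theorem~\ref{A} is within a logarithmic factor of the time needed to read the graph, and we have not been able to remove this factor. Linear time is known for trees \cite{Me} and chordal graphs \cite{DuESA}. Theorem~\ref{A} gives it for bounded diameter and, with 0-1-weights, for bounded hyperbolicity. In our algorithms the search region shrinks at each step, but the distances to the whole profile are recomputed every time.

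\begin{question}
Can a weighted center of a Helly graph, or of a bridged graph, be computed in $\cO(m)$ time?
\end{question}

Theorem~\ref{B} uses randomness, and we made no attempt to optimize its exponents.

\begin{question}
If all radius functions of $G$ are $G^p$-unimodal, can a vertex at distance $\cO(p)$ from the center be found in near-linear time? Can this be done deterministically?
\end{question}

\end{document}
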